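# The best constant and the full dimension range for unsupervised linear discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radojičić, Nordhausen and Virta proved that, in fixed dimension $p$, all asymptotically normal affine equivariant estimators of the discriminant direction of a two-component normal mixture share one limiting covariance up to a constant $C$. We replace this by an exact law and a risk bound valid for all $n$ and $p$, and show that $C\ge C_*$ along every sequence of dimensions. Maximum likelihood is asymptotically normal with constant $C_*$ whenever $p=o(n)$, which is the whole range in which consistency is possible. The same constant is reached in polynomial time when $p=o(n^{2/3})$ for unequal weights, and when $p=o(n^{1/2})$ for equal weights.

## 1. Setting and known results

We observe $n$ independent copies of
$$x\sim(1-\alpha)\mathcal N_p(\mu_1,\Sigma)+\alpha\,\mathcal N_p(\mu_2,\Sigma),\qquad p\ge2,$$
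with all parameters unknown. Put
$$h=\mu_2-\mu_1,\quad \theta=\Sigma^{-1}h,\quad \tau=h^\top\theta,\quad \beta=\alpha(1-\alpha),\quad v=1+\beta\tau,\quad q=p-1.$$
The numbers $\alpha\in(0,1)$ and $\tau>0$ are fixed. Otherwise $p,\mu_1,\mu_2$ and $\Sigma\succ0$ may depend on $n$ arbitrarily.

An estimator is a nonzero vector $\hat\theta$, considered up to scalar multiples. It is *equivariant* if $\hat\theta(A^\top x_i+b)\propto A^{-1}\hat\theta(x_i)$ almost surely, for every invertible $A$ and every $b$.

The main theorem of [1] (Theorem 2 there) says that, for fixed $p$, an asymptotically normal equivariant estimator satisfies
$$\sqrt n\Big(\frac{\hat\theta}{|\hat\theta|}-\frac{\theta}{|\theta|}\Big)\Rightarrow \mathcal N\Big(0,\;C\frac{\tau}{|\theta|^2}Q_\theta\Sigma^{-1}Q_\theta\Big)\tag{1}$$
for some $C$, where $Q_\theta$ projects onto $\theta^\perp$. The best constant in [1], attained for $\alpha\neq1/2$ by 3-JADE and by Loperfido's estimator TOBI [3], is
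$$C_0=\frac{v(\beta\tau^2+6\beta\tau+2)}{\beta^2(1-4\beta)\tau^3}.$$
Growing dimension is left open in [1]. The closest other results I know are these.

* Skewness and kurtosis projection pursuit satisfy (1) for fixed $p$. Skewness projection pursuit is consistent when $p=o(n^{1/3})$ [2].
* For fixed $p$, the efficiency of mixture maximum likelihood is classical [4, 5].
* In high dimension, EM has rate guarantees under separation and initialization conditions [6, 7].
* For the symmetric balanced mixture with $\tau\to\infty$, the optimal misclassification exponent is attained by an integer program if $n\gg p\log n$, and in polynomial time if $n\ge p^2\,\mathrm{polylog}$ [8].
* Bui [9] finds the minimax orders for the mixing measure and the covariance, using a computationally unrestricted estimator. Uniform consistency holds there exactly when $p=o(n)$.
* For a hidden non-Gaussian direction with *known* covariance, whose first non-Gaussian moment has order $k$, the computational scale $n\approx p^{k/2}$ is studied in [10].

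To my knowledge, neither the sharp constant nor an efficient limit law was known for this problem in growing dimension.

## 2. Results

Let $\varphi$ be the standard normal density. Define
$$\omega=\int\frac{\beta\,\varphi(x)\varphi(x-\sqrt\tau)}{(1-\alpha)\varphi(x)+\alpha\varphi(x-\sqrt\tau)}\,dx,\qquad C_*=\frac1{\tau(\beta/v-\omega)},\qquad J=\frac v{C_*}.$$
Let $\psi\in[0,\pi/2]$ be the angle between the lines of $\hat\theta$ and $\theta$ in the inner product $\operatorname{Cov}(x)$. When $\psi<\pi/2$, put $\tilde\theta=\tau\hat\theta/(h^\top\hat\theta)$.

A sequence of estimators *has constant $C$* if $\mathbb P(\psi<\pi/2)\to1$ and, for every deterministic sequence $c=c_n\notin\mathbb Rh$,
$$\frac{\sqrt n\;c^\top(\tilde\theta-\theta)}{\{\tau\, c^\top\Sigma^{-1}c-(c^\top\theta)^2\}^{1/2}}\Rightarrow\mathcal N(0,C).\tag{2}$$
For fixed $p$, (2) gives (1) by the delta method, with the sign of $\hat\theta$ suitably chosen.

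**Theorem 1 (exact law and lower bounds).** Let $\hat\theta$ be equivariant.

(a) For all $n,p$ there is a vector $U$, independent of $\psi$ and uniform on the unit sphere of $(\Sigma^{-1/2}h)^\perp$, such that on $\{\psi<\pi/2\}$
$$\tilde\theta=\theta+\sqrt{\tau v}\,\tan\psi\;\Sigma^{-1/2}U.$$

(b) For all $n,p$,
$$\mathbb E\sin^2\psi\ge\frac{p-1}{nJ+p+1}.$$
In particular, consistency requires $p=o(n)$. An estimator that is not equivariant obeys the same bound at some parameter with the given $\alpha,\tau$.

(c) Let $p=p_n$ be arbitrary. If $\hat\theta$ has constant $C$, then $C\ge C_*$. If $p\to\infty$, then $\mathbb P(nJ\tan^2\psi\le kq)\to0$ for every $k<1$.

Part (a) contains the theorem of [1], because a spherically symmetric normal limit has scalar covariance.

Let $\hat\Gamma$ be the sample covariance with divisor $n$. Let $\hat\theta_{\rm ML}$ be the discriminant direction at the global maximum of the likelihood. If this does not define a unique line, use $\hat\Gamma^{-1}(x_1-\bar x)$ instead. This estimator is equivariant.

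**Theorem 2 (attainment).** Let $p=o(n)$, with any $\alpha\in(0,1)$ and $\tau>0$. With probability tending to one, the likelihood has a unique maximizer up to label exchange. The estimator $\hat\theta_{\rm ML}$ has constant $C_*$. If also $p\to\infty$, then $nJ\tan^2\psi/q\to1$ in probability.

**Theorem 3 (polynomial time).**

(a) If $\alpha\ne1/2$ and $p=o(n^{2/3})$, the unmodified TOBI estimator satisfies $\sin\psi=O_P(\sqrt{p/n}+p^{3/2}/n)$.

(b) One polynomial-time algorithm, given in Section 7, has constant $C_*$ in both of the following cases: $\alpha\neq1/2$ and $p=o(n^{2/3})$; or $\alpha=1/2$ and $p=o(n^{1/2})$. It uses no knowledge of the parameters and no sample splitting.

We show below that $C_*<C_0$ always. As $\tau\to\infty$, the ratio $C_0/C_*$ tends to $(1-2\alpha)^{-2}$, which is $100$ at $\alpha=0.45$.

For fixed $p$, $C_*$ is the classical information bound, and I do not claim its value as new. The new content is the finite-sample statements and the optimality and attainment of $C_*$ in the stated dimension ranges. The exponents $2/3$ and $1/2$ agree with the computational barriers suggested in [8, 10]. I prove no computational lower bound.

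**Conventions.** The norm $\|\cdot\|$ is the operator norm. Constants $K$ and those implicit in $\lesssim$ do not depend on $n,p$. "W.h.p." means with probability tending to one. Put $\epsilon_n=\sqrt{p/n}$. Standard sub-Gaussian matrix bounds and the Hanson–Wright, VC and Davis–Kahan inequalities are used as in [11].

## 3. Canonical form

Let $e$ be the first basis vector, and choose an orthogonal $O$ with $Oe=\Sigma^{-1/2}h/\sqrt\tau$. Then
$$x=\mathbb Ex+\Sigma^{1/2}O\operatorname{diag}(\sqrt v,1,\dots,1)\,z,\qquad z=(S,G),\qquad S=\frac{\sqrt\tau(D-\alpha)+G_0}{\sqrt v},$$
where $D\sim\mathrm{Ber}(\alpha)$, $G_0\sim\mathcal N(0,1)$ and $G\sim\mathcal N(0,I_q)$ are independent. The vector $z$ is centered and isotropic, with independent, uniformly sub-Gaussian coordinates.

Write the estimated direction in these coordinates as a unit vector $u=(u_1,u_\perp)$. Put $t=u_\perp/u_1=(t_2,\dots,t_p)$. Then
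$$|t|=\tan\psi,\qquad \tilde\theta=\theta+\sqrt{\tau v}\,\Sigma^{-1/2}O\binom0t.\tag{3}$$
The left side of (2) equals $\sqrt{nv}\,d^\top t$ for a deterministic unit vector $d$.

Let $f$ be the density of $S$, and let $\ell(x)=1/(1+\exp(-x))$. The posterior probability is
$$w(s)=\mathbb P(D=1\mid S=s)=\ell(a_0+b_0s),\qquad b_0=\sqrt{\tau v},$$
for a constant $a_0$. We have $\mathbb Ew=\alpha$, $\mathbb E[w(1-w)]=\omega$ and $m_0:=\mathbb E[Sw]=\beta\sqrt{\tau/v}$.

The residual $r(s)=w(s)-\alpha-m_0s$ is therefore orthogonal to $1$ and $S$. Since $f'/f=-vs+b_0(w-\alpha)$,
$$\frac{f'(s)}{f(s)}+s=b_0r(s),\qquad \delta:=\mathbb Er^2=\frac\beta v-\omega>0,\qquad b_0^2\delta=J.\tag{4}$$
The third and fourth cumulants of $S$ are
$$\kappa_3=\beta(1-2\alpha)(\tau/v)^{3/2},\qquad \kappa_4=\beta(1-6\beta)(\tau/v)^2.$$

**Comparison with $C_0$.** Put $P_2=S^2-\kappa_3S-1$. By (4) and integration by parts, $\mathbb E[b_0rP_2]=\kappa_3$. Also
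$$\mathbb EP_2^2=2+\kappa_4-\kappa_3^2=(2+6\beta\tau+\beta\tau^2)/v^3.$$
Since $r$ is not a polynomial, Cauchy–Schwarz is strict, and $J>\kappa_3^2/\mathbb EP_2^2=v/C_0$. Thus $C_*<C_0$. The arithmetic–geometric mean inequality gives $\omega\le\exp(-\tau/8)$. Hence, as $\tau\to\infty$, $C_*\to1$ while $C_0\to(1-2\alpha)^{-2}$.

## 4. Proof of Theorem 1

**(a)** For orthogonal $Q$, replacing every $G_i$ by $QG_i$ preserves the law of the sample, preserves $\psi$, and replaces $t$ by $Qt$. So, given $\psi$, the vector $t$ is uniform on a sphere. Apply (3), taking $U$ to be an auxiliary variable when $\psi\in\{0,\pi/2\}$.

**An identity.** We use an equivariant Cramér–Rao argument; see Wahl [12] for this method in principal component analysis. Let $\mathcal R_\vartheta$ be rotation by $\vartheta$ in the $(1,j)$ plane, and let
$$\partial_jg(u)=\frac d{d\vartheta}g(\mathcal R_\vartheta u)\Big|_{\vartheta=0}.$$
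Thus $\partial_ju_1=-u_j$ and $\partial_ju_j=u_1$.

By (4), the score of the sample $(\mathcal R_\vartheta z_i)_i$ at $\vartheta=0$ is $\Lambda_j$, where
$$\Lambda=(\Lambda_2,\dots,\Lambda_p)=b_0\sum_i r(S_i)G_i,\qquad \mathbb E\Lambda\Lambda^\top=nJ\,I_q.$$
Rotating the sample rotates $\pm u$. Let $g$ be bounded and even, and $C^1$ with bounded derivative along these rotations. Differentiating $\mathbb Eg(\mathcal R_\vartheta u)$ in two ways gives
$$\mathbb E\,\partial_jg(u)=\mathbb E[g(u)\Lambda_j].\tag{5}$$
Differentiation under the integral is valid because the rotated densities and their derivatives have a common Gaussian envelope.

**(b)** Let $\rho=\mathbb E\sin^2\psi$; we may assume $\rho<1$. Take $g=u_1u_j$ in (5) and sum over $j$. By Cauchy–Schwarz and Jensen,
$$q(1-\rho)-\rho=\mathbb E[u_1u_\perp^\top\Lambda]\le\sqrt{\rho(1-\rho)\,nqJ}.$$
With $x=\rho/(1-\rho)$, this reads $q-x\le\sqrt{xnqJ}$. Hence $x\ge q/(nJ+2)$, which is the claim.

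For an arbitrary estimator $u$, consider $Q^\top u(Qz_1,\dots,Qz_n)$, where $Q$ is an independent Haar orthogonal matrix. This estimator is rotation equivariant in law, which is all that (5) uses. Its risk is the average of the risks of $u$ under the models $Qz$. So one of those risks obeys the bound.

**(c)** Put $X_n=\sqrt n\,t_2$, so that $X_n\Rightarrow X\sim\mathcal N(0,C/v)$. For $\chi\in C_c^1$, apply (5) to $g=\chi(X_n)$, defined as zero when $u_1=0$:
$$\mathbb E[\chi'(X_n)(1+X_n^2/n)]\le\{J\,\mathbb E\chi(X_n)^2\}^{1/2}.$$
Let $n\to\infty$. Then let $\chi$ approach the identity, with $|\chi(x)|\le|x|$ and $\chi'$ uniformly bounded. This gives $1\le JC/v$, that is, $C\ge C_*$.

For the last assertion, fix $0<k<k'<1$. Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,k]$ and to $0$ on $[k',\infty)$. Put $x=q/(nJ)$, take $g=t_j\chi(|t|^2/x)$, and sum (5) over $j$. Since $\partial_jt_l=\mathbf 1_{j=l}+t_jt_l$,
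$$\mathbb E\Big[(q+|t|^2)\chi+\frac{2|t|^2}{x}(1+|t|^2)\chi'\Big]=\mathbb E[\chi\,t^\top\Lambda].$$
Therefore
$$q\,\mathbb E\chi\le K(1+x)+\sqrt{k'x}\;\mathbb E[\chi|\Lambda|].$$
Given the $S_i$, the vector $\Lambda$ is spherical normal with coordinate variance $b_0^2\sum r(S_i)^2$. So $|\Lambda|/\sqrt{nqJ}\to1$ in $L^1$. Dividing by $q$ gives $(1-\sqrt{k'})\,\mathbb E\chi\to0$. ∎

## 5. Sample whitening

From now on $p=o(n)$. Let $R_{11}$ be the sample standard deviation of the $S_i$, with divisor $n$, and put $s_i=(S_i-\bar S)/R_{11}$. Let $\mathbf G$ have rows $G_i^\top$, and let $\Pi$ project $\mathbb R^n$ onto $\{\mathbf 1,s\}^\perp$. Set
$$g=\frac{\mathbf G^\top s}n,\qquad V=\frac{\mathbf G^\top\Pi\mathbf G}n,\qquad Y=[\,s,\ \Pi\mathbf GV^{-1/2}],\qquad R=\begin{pmatrix}R_{11}&0\\ g&V^{1/2}\end{pmatrix}.$$
The rows $y_i^\top$ of $Y$ satisfy
$$z_i=\bar z+Ry_i,\qquad \sum_i y_i=0,\qquad \frac1n\sum_i y_iy_i^\top=I.$$
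The $y_i$ differ from $\hat\Gamma^{-1/2}(x_i-\bar x)$ by one orthogonal matrix. All our procedures commute with orthogonal maps, so we analyse them on the $y_i$. A direction $b$ for the $y_i$ corresponds to $u\propto R^{-\top}b$.

Let $\mathcal E=\{\|R-I\|\le1/2,\ |\bar z|\le1\}$ and $\Delta=R^\top R-I$. Standard sub-Gaussian bounds give
$$\mathbb E\big(|\bar z|^2+\|R-I\|^2+\|\Delta\|^2\big)\lesssim\epsilon_n^2,\qquad \mathbb P(\mathcal E^c)\lesssim\exp(-n/K).\tag{6}$$

Given the $S_i$, the objects $\bar G$, $g$, $V$ and $\Pi\mathbf GV^{-1/2}$ are independent. Indeed, orthogonal projections of a Gaussian matrix onto orthogonal subspaces are independent, and so are the two polar factors of a standard Gaussian matrix. Moreover $g\sim\mathcal N(0,I/n)$, and $nV$ is Wishart with $n-2$ degrees of freedom. With $\mathcal F=\sigma(S_1,\dots,S_n,Y)$ we obtain
$$\mathbb E[\Delta\mid\mathcal F]=\operatorname{diag}\big(R_{11}^2-1+q/n,\ -(2/n)I_q\big).$$
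Together with (6), this yields
$$d_n:=\big\|\mathbb E[\mathbf 1_{\mathcal E}\Delta\mid\mathcal F]\big\|+\mathbb E[\|\Delta\|^2\mid\mathcal F]=O_P(p/n+n^{-1/2}).\tag{7}$$

Finally, put $\zeta_i=(1,z_i)$ and $\tilde y_i=(1,y_i)$. Then $y_i=L_0\zeta_i$ with $L_0=R^{-1}(-\bar z,\ I)$, and $\tilde y_i=L\zeta_i$ with $\|L-I\|=O_P(\epsilon_n)$.

## 6. Proof of Theorem 2

We show that EM contracts on a ball of fixed radius and that the global maximizer lies in that ball. This gives a linearization with error $o_P(\epsilon_n)$ in norm. Spherical symmetry then reduces the error to $o_P(n^{-1/2})$ in each direction.

### 6.1 The EM map

Every parameter value has posterior log odds $a+b^\top y$, where $b$ is its discriminant vector. Write $\eta=(a,b)$. The E-step computes
$$(\pi,m)=F_n(\eta):=\frac1n\sum_i\tilde y_i\,\ell(\eta^\top\tilde y_i).$$
Bessel's inequality gives $\pi^2+|m|^2\le n^{-1}\sum\ell(\eta^\top\tilde y_i)^2<\pi$. The M-step therefore has the unique solution
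$$\text{weight }\pi,\qquad\text{means }-\frac m{1-\pi},\ \frac m\pi,\qquad\text{covariance }I-\frac{mm^\top}{\pi(1-\pi)}.\tag{8}$$
Direct differentiation shows that the log odds of (8) have coefficient vector $\nabla\Phi(\pi,m)$, where
$$\Phi(\pi,m)=\pi\log\pi+(1-\pi)\log(1-\pi)-\tfrac12\log\Big(1-\frac{|m|^2}{\pi(1-\pi)}\Big).$$
So EM iterates the map $\mathcal M_n=\nabla\Phi\circ F_n$.

The population version of $F_n$ is $F(\eta)=\mathbb E[\zeta\,\ell(\eta^\top\zeta)]$. With $\eta_0=(a_0,b_0e)$ and $\xi_0=(\alpha,m_0e)$, we have $F(\eta_0)=\xi_0$ and $\nabla\Phi(\xi_0)=\eta_0$. Furthermore,
$$A:=\nabla F(\eta_0)=\mathbb E[w(1-w)\zeta\zeta^\top]=\operatorname{diag}(A_0,\omega I_q),\qquad H:=\nabla^2\Phi(\xi_0)=\operatorname{diag}\big(H_0,\tfrac v\beta I_q\big).$$
Here $A_0\succ0$ and $H_0$ are $2\times2$ matrices independent of $p$. The norm $|x|_A=(x^\top Ax)^{1/2}$ is thus equivalent to the Euclidean norm, uniformly in $p$.

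**Lemma 4.** The operator norm of $HA$ with respect to $|\cdot|_A$ is a number $\lambda<1$ independent of $p$.

*Proof.* The matrix $HA$ is self-adjoint for the $A$ inner product, so it suffices to bound its eigenvalues. On the last $q$ coordinates the eigenvalue is $v\omega/\beta=1-v\delta/\beta\in(0,1)$.

For $H_0A_0$, consider population EM in the univariate model, with its four parameters. This map is the composition of taking log odds, applying $F$, and applying (8). Cyclically reordering a matrix product preserves its nonzero eigenvalues, so its Jacobian at the truth has the same nonzero eigenvalues as $H_0A_0$.

Implicit differentiation of the M-step equation shows that this Jacobian is $J_c^{-1}(J_c-J_o)$, the formula of Dempster, Laird and Rubin [13]. Here $J_c\succeq J_o$ are the Fisher information matrices of $(D,S)$ and of $S$.

If $\varphi_1,\varphi_2$ are the component densities, the four parameter derivatives of $f$ are nonzero multiples of
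$$\varphi_2-\varphi_1,\qquad\varphi_1',\qquad\varphi_2',\qquad(1-\alpha)\varphi_1''+\alpha\varphi_2''.$$
These are linearly independent, because $\varphi_2/\varphi_1$ is not a rational function. Hence $J_o\succ0$, and all eigenvalues lie in $[0,1)$. ∎

We next evaluate $F_n(\eta_0)$. Its first two coordinates are $n^{-1}\sum(1,s_i)w(s_i)=(\alpha,m_0)+O_P(n^{-1/2})$. Its last $q$ coordinates are $V^{-1/2}Z_n$, where
$$Z_n=\mathbf G^\top\Pi\mathbf w/n,\qquad \mathbf w=(w(s_i))_i.$$
Given the $S_i$,
$$Z_n\sim\mathcal N(0,\delta_nI_q/n),\qquad \delta_n=|\Pi\mathbf w|^2/n.\tag{9}$$
By the law of large numbers, $\delta_n\to\delta$ in probability. In particular $|F_n(\eta_0)-\xi_0|=O_P(\epsilon_n)$.

**Lemma 5.** For every $\gamma>0$ there is $\varrho>0$ such that, w.h.p.,
$$\sup_{|\eta-\eta_0|\le\varrho}\|\nabla\mathcal M_n(\eta)-HA\|\le\gamma.$$

*Proof.* The function $\Phi$ is smooth in $(\pi,|m|^2)$, so $\nabla^2\Phi$ is Lipschitz near $\xi_0$, uniformly in $p$. Also $\|\nabla F_n\|\le1$. It therefore suffices to prove the analogous bound for $\nabla F_n-A$.

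We have $\nabla F_n(\eta)=LA_n(L^\top\eta)L^\top$, where
$$A_n(\eta)=\frac1n\sum_i\ell'(\eta^\top\zeta_i)\zeta_i\zeta_i^\top.$$
Both $\|L-I\|$ and $\|A_n(\eta_0)-A\|$ are $O_P(\epsilon_n)$, the latter by the sub-Gaussian covariance bound. It remains to control $A_n(\eta)-A_n(\eta_0)$.

For each fixed $x\in(0,1)$, w.h.p.,
$$\max_{|\mathcal I|\le xn}\Big\|\frac1n\sum_{i\in\mathcal I}\zeta_i\zeta_i^\top\Big\|\le Kx\log(3/x),\tag{10}$$
with $K$ independent of $x$. To see this, choose $K_0$ with $\mathbb E\exp\{(c^\top\zeta)^2/K_0\}\le2$ for all unit $c$. Then
$$\mathbb P\Big(\sum_{i\in\mathcal I}(c^\top\zeta_i)^2>3K_0xn\log(3/x)\Big)\le2^{xn}(3/x)^{-3xn}.$$
Take a union bound over the at most $(3/x)^{xn}$ sets $\mathcal I$ and a $1/4$-net of at most $9^{p+1}$ vectors $c$. Since $p=o(n)$, (10) follows.

W.h.p. we also have $\|n^{-1}\sum\zeta_i\zeta_i^\top\|\le2$. If $|\eta-\eta_0|\le\varrho<1/2$, at most $2\varrho n$ indices then satisfy $|(\eta-\eta_0)^\top\zeta_i|>\sqrt\varrho$. Use (10) on those indices and the Lipschitz property of $\ell'$ on the others. Uniformly in $\eta$,
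$$\|A_n(\eta)-A_n(\eta_0)\|\le2\sqrt\varrho+K\varrho\log(3/\varrho).$$
This tends to zero with $\varrho$. ∎

By Lemmas 4 and 5, there is an $|\cdot|_A$-ball $\mathcal B$ of fixed radius around $\eta_0$ on which $\mathcal M_n$ is w.h.p. a contraction with factor $(1+\lambda)/2$. It moves the center by $O_P(\epsilon_n)$, so w.h.p. it maps $\mathcal B$ into itself. Hence it has a unique fixed point $\hat\eta=(\hat a,\hat b)$ in $\mathcal B$, and $|\hat\eta-\eta_0|=O_P(\epsilon_n)$.

Applying Lemma 5 with arbitrarily small $\gamma$ gives
$$(I-HA)(\hat\eta-\eta_0)=H\{F_n(\eta_0)-\xi_0\}+o_P(\epsilon_n).$$
The last $q$ coordinates read $\hat b_\perp=Z_n/\delta+o_P(\epsilon_n)$. The vector $R^{-\top}\hat b$ has first coordinate $b_0+o_P(1)$ and remaining coordinates $V^{-1/2}\hat b_\perp$. By (4) and (9), its direction therefore satisfies
$$|t-t^\circ|=o_P(\epsilon_n),\qquad t^\circ:=\frac{Z_n}{\sqrt{J\delta_n}}\sim\mathcal N\Big(0,\frac{I_q}{nJ}\Big).\tag{11}$$

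### 6.2 The global maximum

For $\pi\in(0,1)$ and $\sigma\in(0,1]$, let $f_{\pi,\sigma}$ be the density of
$$(1-\pi)\mathcal N(-\pi d,\sigma^2)+\pi\,\mathcal N((1-\pi)d,\sigma^2),\qquad d=\sqrt{\frac{1-\sigma^2}{\pi(1-\pi)}}.$$
Thus $f=f_{\alpha,v^{-1/2}}$. Every model of the form (8) has law $f_{\pi,\sigma}$ along some unit vector $c$, and is independently standard normal on $c^\perp$. Because the $y_i$ are whitened, its average log likelihood is a constant plus
$$\mathcal L_n(c,\pi,\sigma)=\frac1n\sum_i\log f_{\pi,\sigma}(c^\top y_i).$$
Exchanging labels maps $(c,\pi,\sigma)$ to $(-c,1-\pi,\sigma)$. Call $(e,\alpha,v^{-1/2})$ and its image the *true triples*. Write $\operatorname{Ent}$ for differential entropy.

**Lemma 6.** (i) For any random triples whose distance to the true triples is $o_P(1)$, we have $\mathcal L_n\to-\operatorname{Ent}(f)$ in probability.

(ii) For every $\varrho>0$ there is $\gamma>0$ such that, w.h.p., every triple with $\mathcal L_n\ge-\operatorname{Ent}(f)-\gamma$ is within $\varrho$ of a true triple.

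*Proof.* (i) After exchanging labels if needed, $n^{-1}\sum(c^\top y_i-s_i)^2=|c-e|^2=o_P(1)$. Also $n^{-1}\sum(s_i-S_i)^2=o_P(1)$. Near the true parameters, $\log f_{\pi,\sigma}(x)$ has $x$-derivative $O(1+|x|)$ and parameter derivatives $O(1+x^2)$. Hence $\mathcal L_n=n^{-1}\sum\log f(S_i)+o_P(1)$.

(ii) This is a Wald-type compactness argument. The VC inequality bounds the largest discrepancy between the empirical and true probabilities of half-spaces, for the $z_i$, by $O_P(\epsilon_n)$. Let $\Omega_n$ be the event that this discrepancy, $|\bar z|$ and $\|R-I\|$ are all at most $\sqrt{\epsilon_n}$. Then $\mathbb P(\Omega_n)\to1$.

Suppose (ii) fails. Along a sequence $n\to\infty$ there are then samples in $\Omega_n$ and triples at distance at least $\varrho$ from the true triples with $\liminf\mathcal L_n\ge-\operatorname{Ent}(f)$. We may assume $\pi\le1/2$ and $(c^\top e,\pi,\sigma)\to(c_\infty,\pi_\infty,\sigma_\infty)$.

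Let $\nu_n$ be the empirical law of the $c^\top y_i$. By the definition of $\Omega_n$, it converges in Kolmogorov distance to the law $\nu$ of $c_\infty S+\sqrt{1-c_\infty^2}\,G'$, where $G'$ is an independent standard normal variable. All these laws have second moment one, so $x^2$ is uniformly integrable under the $\nu_n$.

Since $\nu$ has a bounded density, there is $k>0$ such that eventually any two intervals of length $2k$ have total $\nu_n$-mass at most $1/2$. Centering them at the component means gives
$$\mathcal L_n\le-\log\sigma-k^2/(4\sigma^2).$$
Hence $\sigma_\infty>0$.

Consequently $f_{\pi,\sigma}$ converges uniformly to a positive density $f_\infty$. It equals $f_{\pi_\infty,\sigma_\infty}$ if $\pi_\infty>0$, and it is normal otherwise. The first component has weight at least $1/2$ and mean in $[-1,1]$, so $|\log f_{\pi,\sigma}(x)|\lesssim1+x^2$. Passing to the limit,
$$-\operatorname{Ent}(f)\le\int\log f_\infty\,d\nu=-\operatorname{Ent}(\nu)-\mathrm{KL}(\nu\,\|\,f_\infty).$$
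The Shannon–Stam inequality [14] gives
$$\operatorname{Ent}(\nu)\ge c_\infty^2\operatorname{Ent}(f)+(1-c_\infty^2)\operatorname{Ent}(\varphi).$$
Moreover $\operatorname{Ent}(\varphi)>\operatorname{Ent}(f)$, because $f$ has variance one and is not normal. It follows that $c_\infty=\pm1$ and $f_\infty(x)=f(\pm x)$. By identifiability of finite normal mixtures, the triples approach a true triple. This is a contradiction. ∎

### 6.3 Conclusion

An EM step strictly increases the likelihood unless the parameter is a fixed point, and its output has the form (8). So the supremum of the likelihood is its supremum over triples, and every maximizer is a fixed point given by a triple.

By Lemma 6, w.h.p. all triples at least as good as a true triple lie in small compact neighborhoods of the true triples. The supremum is therefore attained. The log odds of a triple have the form $(a(\pi,\sigma),b(\pi,\sigma)c)$, with $a,b$ continuous. So, after a label exchange, every maximizer has $\eta\in\mathcal B$, and hence $\eta=\hat\eta$. This proves uniqueness, and it proves (11) for $\hat\theta_{\rm ML}$.

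Replacing each $G_i$ by $QG_i$ multiplies both $t$ and $t^\circ$ by $Q$ (set $t=0$ if $u_1=0$). The remainder $t-t^\circ$ is thus spherically symmetric in $\mathbb R^q$. For every deterministic unit vector $d$,
$$d^\top(t-t^\circ)=|t-t^\circ|\cdot O_P(q^{-1/2})=o_P(n^{-1/2}).$$
Hence $\sqrt{nv}\,d^\top t\Rightarrow\mathcal N(0,v/J)=\mathcal N(0,C_*)$. If $q\to\infty$, (11) also gives $nJ|t|^2/q\to1$ in probability. ∎

## 7. Proof of Theorem 3

Define
$$M=\frac1n\sum_i(y_i\otimes y_i)y_i^\top,\qquad T=M^\top M,\qquad B=\frac1n\sum_i|y_i|^2y_iy_i^\top.$$
TOBI uses the top eigenvector of $T$ [1, 3]. The matrix $B$ is Cardoso's FOBI matrix [15].

**Algorithm.**

1. Whiten the data. Compute a top unit eigenvector $c_3$ of $T$ and a bottom unit eigenvector $c_4$ of $B$.
2. Maximize $\mathcal L_n(c,\pi,\sigma)$ over $c\in\{c_3,c_4\}$ and $\pi,\sigma\in\{1/n,\dots,(n-1)/n\}$.
3. Run $\lceil\log^2n\rceil$ EM steps from that triple. Return the discriminant direction in the original coordinates.

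This takes polynomially many real operations.

**Proposition 7.** (i) If $p=o(n^{2/3})$, then $\|T-T_0\|=O_P(\epsilon_n+p^{3/2}/n)$, where $T_0=\kappa_3^2ee^\top+(p^2/n)I$.

(ii) If $p=o(n^{1/2})$, then $\|B-B_0\|=o_P(1)$, where $B_0=\kappa_4ee^\top+(p+2)I$.

The proposition implies the theorem as follows. If $\alpha\ne1/2$, then $\kappa_3\neq0$, and Davis–Kahan puts $c_3$ within $O_P(\epsilon_n+p^{3/2}/n)$ of $\pm e$. Together with (6), this gives (a). If $\alpha=1/2$, then $\kappa_4<0$, and $c_4$ is within $o_P(1)$ of $\pm e$.

In either case, Lemma 6(i) shows that the maximum in step 2 is at least $-\operatorname{Ent}(f)-o_P(1)$. By Lemma 6(ii), EM starts in $\mathcal B$ w.h.p., up to labels. By contraction, the output is within $o_P(n^{-1/2})$ of $\hat\eta$. It therefore has the same constant as $\hat\theta_{\rm ML}$, which proves (b).

To prove the proposition, we first estimate unwhitened moments. We then remove the whitening by conditional expectation, using (7). A direct perturbation bound would cost $\|T_0\|\epsilon_n$, which need not tend to zero.

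### 7.1 A covariance bound

We use the following result of Tikhomirov [16, Corollary 2]. Let $X\in\mathbb R^d$ be centered and isotropic, with $\sup_{|c|=1}\mathbb E|c^\top X|^{12}\le K$, and let $n\ge2d$. Then, with probability at least $1-1/d$, independent copies satisfy
$$\Big\|\frac1n\sum_i X_iX_i^\top-I\Big\|\lesssim\frac{\max_i|X_i|^2}n+\sqrt{\frac dn}.\tag{12}$$

**Lemma 8.** Let $p\le n^{2/3}$ and let $n$ be large. Let $(X_i,X_i')$ be i.i.d. pairs of vectors in $\mathbb R^{p+1}$, all of whose unit marginals have twelfth moments at most $K$. For every fixed $\mathcal I\subseteq\{1,\dots,n\}$,
$$\mathbb E\Big\|\frac1n\sum_{i\in\mathcal I}\big(X_iX_i'^\top-\mathbb EXX'^\top\big)\Big\|\lesssim\epsilon_n.$$

*Proof.* By stacking the two vectors, assume $X=X'\in\mathbb R^d$ with $d=2p+2$. By Jensen's inequality, assume $\mathcal I$ contains all indices.

Rescale so that $\mathbb EXX^\top\preceq I$. Multiply $X$ by an independent random sign, and add an independent $\mathcal N(0,I-\mathbb EXX^\top)$ vector. The resulting vector $\tilde X$ is centered and isotropic, and
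$$\mathbb E[\tilde X\tilde X^\top-I\mid X]=XX^\top-\mathbb EXX^\top.$$
By Jensen again, it suffices to treat $\tilde X$.

We have $\mathbb E\max_i|\tilde X_i|^2\lesssim n^{1/6}d$. So the right side of (12) has expectation $O(\epsilon_n)$. By Cauchy–Schwarz and the Frobenius norm, the exceptional event contributes at most $d^{-1/2}(\mathbb E|\tilde X|^4/n)^{1/2}\lesssim\epsilon_n$. ∎

### 7.2 Third moments

Put $\bar\epsilon_n=\epsilon_n+p^{3/2}/n$ and $\tilde e=(0,e)$. Define
$$W_i=\operatorname{vec}(z_iz_i^\top-I),\qquad N=\frac1n\sum_iW_i\zeta_i^\top,\qquad \Xi=\frac1n\sum_i\zeta_i\zeta_i^\top.$$
Then $\mathbb EN=\kappa_3(e\otimes e)\tilde e^\top$. By Hanson–Wright, the unit marginals of $W_i$ have uniformly bounded moments of each order. We claim that
$$\mathbb E\|N\|^2\lesssim1+\frac{p^2}n,\qquad \mathbb E\Big\|N^\top N-\kappa_3^2\tilde e\tilde e^\top-\frac{p^2}n\Xi\Big\|\lesssim\bar\epsilon_n.\tag{13}$$

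Expand $N^\top N=n^{-2}\sum_{i,j}(W_i^\top W_j)\zeta_i\zeta_j^\top$.

*Terms with $i=j$.* Since $|W_i|^2=|z_i|^4-2|z_i|^2+p$, the variables $k_i=(|W_i|^2-p^2)/p^{3/2}$ have uniformly bounded moments of each order. These terms sum to
$$\frac{p^2}n\Xi+\frac{p^{3/2}}n\cdot\frac1n\sum_ik_i\zeta_i\zeta_i^\top.$$
By Lemma 8 applied to $(k_i\zeta_i,\zeta_i)$, the last average has expected norm $O(1)$.

*Terms with $i\ne j$.* Their sum has mean $(1-1/n)\kappa_3^2\tilde e\tilde e^\top$. Put $N_{\mathcal I}=n^{-1}\sum_{i\in\mathcal I}W_i\zeta_i^\top$. By the usual decoupling identity, the sum is the average of $4N_{\mathcal I}^\top N_{\mathcal I^c}$ over all subsets $\mathcal I$. For fixed $\mathcal I$,
$$N_{\mathcal I}^\top N_{\mathcal I^c}-\mathbb E[N_{\mathcal I}^\top N_{\mathcal I^c}]=N_{\mathcal I}^\top(N_{\mathcal I^c}-\mathbb EN_{\mathcal I^c})+(N_{\mathcal I}-\mathbb EN_{\mathcal I})^\top\mathbb EN_{\mathcal I^c}.$$
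For the first term, condition on the observations in $\mathcal I$. Apply Lemma 8 to the pairs $(N_{\mathcal I}^\top W_j/\|N_{\mathcal I}\|,\ \zeta_j)$ with $j\notin\mathcal I$. For the second term, do the same with the deterministic matrix $\mathbb EN_{\mathcal I^c}$. The expected norm is $\lesssim\epsilon_n(1+\mathbb E\|N_{\mathcal I}\|)$. By Jensen, $\mathbb E\|N_{\mathcal I}\|\le2|\kappa_3|+\mathbb E\|N\|$.

The second expectation in (13) is therefore $\lesssim p^{3/2}/n+\epsilon_n(1+\mathbb E\|N\|)$. Since $\mathbb E\|\Xi\|\lesssim1$, the finite number $x=\mathbb E\|N\|^2$ satisfies
$$x\lesssim1+p^2/n+\epsilon_n\sqrt x.$$
Hence $x\lesssim1+p^2/n$. Substituting back proves (13).

Now put $M^\circ=(R\otimes R)M$ and $T^\circ=M^{\circ\top}M^\circ$. Using $Ry_i=z_i-\bar z$, $\sum y_i=0$ and $n^{-1}\sum z_iy_i^\top=R$, we get
$$M^\circ=NL_0^\top-\bar z\otimes R-R\otimes\bar z.$$
We have exactly $L_0\Xi L_0^\top=I$ and $L_0\tilde e=R^{-1}e$. On $\mathcal E$, the norms of $L_0$ and $R$ are bounded. Thus (6) and (13) give
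$$\mathbb E\big[\mathbf 1_{\mathcal E}\|T^\circ-T_0\|\big]\lesssim\bar\epsilon_n+\mathbb E\big[\|N\|\,|\bar z|+|\bar z|^2\big]\lesssim\bar\epsilon_n.\tag{14}$$

On the other hand, $M$ is $\mathcal F$-measurable, $\|M\|^2=\|T\|$, and
$$T^\circ-T=M^\top(\Delta\otimes I+I\otimes\Delta+\Delta\otimes\Delta)M.$$
Hence $\|\mathbb E[\mathbf 1_{\mathcal E}(T^\circ-T)\mid\mathcal F]\|\le2d_n\|T\|$. It follows that
$$\big(\mathbb P(\mathcal E\mid\mathcal F)-2d_n\big)\|T-T_0\|\le\mathbb E\big[\mathbf 1_{\mathcal E}\|T^\circ-T_0\|\mid\mathcal F\big]+2d_n\|T_0\|.\tag{15}$$
The factor on the left tends to one in probability. By (7) and (14), the right side is
$$O_P\big(\bar\epsilon_n+(p/n+n^{-1/2})(1+p^2/n)\big)=O_P(\bar\epsilon_n),$$
because $p^3/n^2$ and $p^2/n^{3/2}$ are both at most $\bar\epsilon_n^2$. This proves Proposition 7(i).

### 7.3 Fourth moments

Let $p=o(\sqrt n)$ and $B^\circ=n^{-1}\sum|z_i-\bar z|^2y_iy_i^\top$. Then
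$$\Big\|B^\circ-pI-L_0\Big[\frac1n\sum_i(|z_i|^2-p)\zeta_i\zeta_i^\top\Big]L_0^\top\Big\|\le3|\bar z|\max_i|z_i|.$$
The right side has expectation $\lesssim\epsilon_n\sqrt{p+\log n}=o(1)$.

Apply Lemma 8 to the pairs $(p^{-1/2}(|z_i|^2-p)\zeta_i,\ \zeta_i)$. The bracketed matrix differs from its mean by $O(\sqrt p\,\epsilon_n)=o(1)$ in expected norm. That mean has bounded norm, and its lower right $p\times p$ block is $2I+\kappa_4ee^\top$. Since $\mathbb E[\mathbf 1_{\mathcal E}\|L_0-(0,I)\|]\lesssim\epsilon_n$, we obtain
$$\mathbb E\big[\mathbf 1_{\mathcal E}\|B^\circ-B_0\|\big]=o(1).$$

Finally, $B^\circ-B=n^{-1}\sum(y_i^\top\Delta y_i)y_iy_i^\top$. So $\|\mathbb E[\mathbf 1_{\mathcal E}(B^\circ-B)\mid\mathcal F]\|\le d_n\|B\|$, and (15) holds with $B$ in place of $T$. Since
$$d_n\|B_0\|=O_P(p^2/n+p/\sqrt n)=o_P(1),$$
Proposition 7(ii) follows. This completes the proof of Theorem 3. ∎

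## References

1. U. Radojičić, K. Nordhausen, J. Virta. Unsupervised linear discrimination using skewness. arXiv:2508.02412.
2. U. Radojičić, K. Nordhausen, J. Virta. Large-sample properties of unsupervised estimation of the linear discriminant using projection pursuit. *Electron. J. Stat.* 15 (2021).
3. N. Loperfido. Skewness and the linear discriminant function. *Statist. Probab. Lett.* 83 (2013).
4. T. J. O'Neill. Normal discrimination with unclassified observations. *J. Amer. Statist. Assoc.* 73 (1978).
5. S. Ganesalingam, G. J. McLachlan. The efficiency of a linear discriminant function based on unclassified initial samples. *Biometrika* 65 (1978).
6. T. T. Cai, J. Ma, L. Zhang. CHIME: clustering of high-dimensional Gaussian mixtures with EM algorithm and its optimality. *Ann. Statist.* 47 (2019).
7. X. Bing et al. Convergence and optimality of the EM algorithm under multi-component Gaussian mixture models. Preprint (2025).
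8. D. Davis, M. Díaz, K. Wang. Clustering a mixture of Gaussians with unknown covariance. arXiv:2110.01602.
9. Q. D. Bui. Sharp dimension-dependent rates for Gaussian mixtures with an unknown common covariance. arXiv:2611.36146.
10. R. Dudeja, D. Hsu. Statistical-computational trade-offs in tensor PCA and related problems via communication complexity. arXiv:2204.07526.
11. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
12. M. Wahl. Van Trees inequality, group equivariance, and estimation of principal subspaces. arXiv:2107.08723.
13. A. P. Dempster, N. M. Laird, D. B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. *J. Roy. Statist. Soc. B* 39 (1977).
14. A. Dembo, T. M. Cover, J. A. Thomas. Information theoretic inequalities. *IEEE Trans. Inform. Theory* 37 (1991).
15. J.-F. Cardoso. Source separation using higher order moments. *Proc. ICASSP* (1989).
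16. K. Tikhomirov. Sample covariance matrices of heavy-tailed distributions. *Int. Math. Res. Not.* (2018); arXiv:1606.03557.
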